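# Fully dynamic recognition of interval graphs in polylogarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic linear-space data structure that maintains an interval graph and an interval model of it. It rejects exactly those updates that would produce a non-interval graph. Edge insertions and deletions take O(log³ n) amortized time, and inserting or deleting a vertex of degree d takes O((d+1) log³ n) amortized time. The best previous fully dynamic bound was O(n) per operation. Every rejected edge update is certified by a hole or an asteroidal triple.

## 1. Introduction

In *fully dynamic recognition* of interval graphs, we maintain an interval graph G under insertions and deletions of edges and vertices. A new vertex comes with its list of neighbours; no intervals are supplied. An update must be performed if the resulting graph is an interval graph, and rejected otherwise.

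**Previous results.** Static recognition takes linear time [1], also with certificates [2, 11]. Korte and Möhring [10] insert vertices in a precomputed order in linear total time. Hsu [7] handles on-line vertex insertions, without deletions or edge updates, in O(m + n log n) total time.

For the fully dynamic problem, Ibarra [9] obtained O(n log n) time per edge update. Crespelle [3] improved this to O(n) per edge or vertex update. To my knowledge no o(n) bound was known, even with amortization or randomization.

Much better bounds are known when no interval or arc may contain another. Hell, Shamir and Sharan [5] achieve O(log n) per edge update and O(d + log n) per vertex update for *proper* interval graphs. Soulignac extended this to proper circular-arc graphs [15], and then made the vertex updates certifying [16].

We obtain the same bounds, up to polylogarithmic factors, for all interval graphs. Throughout, n ≥ 2 bounds the number of vertices present at any time.

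**Theorem.** There is a deterministic data structure of O(n) words that, starting from the empty graph, solves fully dynamic interval graph recognition with the following guarantees.

1. An edge insertion or deletion takes O(log³ n) amortized time.
2. An insertion or deletion of a vertex of degree d takes O((d+1) log³ n) amortized time.
3. A rejected edge update returns an O(1)-word description of an obstruction in the rejected graph: a hole, or an asteroidal triple with its three paths. Until the next update, the obstruction can be listed in O(log² n) worst-case time per vertex.
4. The interval of a vertex in the current model, and hence adjacency, can be queried in O(log n) worst-case time.

A *hole* is an induced cycle of length at least four. An *asteroidal triple* (AT) is a set of three vertices, any two of which are joined by a path avoiding the closed neighbourhood of the third. Interval graphs contain neither [12].

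**Method and credit.** We follow the plan of Soulignac [16]. We store one representation and rearrange it until it can receive the update. Each failure is turned into an obstruction made of a few vertices and of long paths that are never written out.

In [16] the representation is nearly unique. For general interval graphs, one edge insertion can force Θ(n) nested reversals. We perform these greedily and keep them even if the update is rejected, as Holm and Rotenberg [6] do for planar embeddings. Our analysis uses size classes in the spirit of heavy paths [14]. The two tests that produce holes are Ibarra's chordality criteria [8].

The new ingredients are:

- a greedy procedure whose failure yields an AT (Sections 3 and 4);
- a hitting-set potential showing that it makes O(log n) amortized reversals (Section 5);
- a way to find each reversal without maintaining a PQ-tree (Section 6);
- a reduction from vertex insertion to edge insertions (Section 7).

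## 2. Clique paths

A graph is an interval graph if and only if it has a *clique path*: an ordering K₁, …, K_k of its maximal cliques in which the cliques containing any one vertex are consecutive [4]. We have k ≤ n.

A vertex x *starts* at fst(x) and *ends* at lst(x), the indices of its first and last cliques. The intervals [fst(x), lst(x)] form our model. By maximality of the cliques, some vertex starts and some vertex ends at every index. A vertex is *simplicial* if its neighbourhood is a clique, or equivalently if it lies in only one K_i.

The *separators* are S_j = K_j ∩ K_{j+1}, with S₀ = S_k = ∅. A *range* I = [a,b] has:

- *ends* K_a and K_b;
- *boundary separators* S_{a−1} and S_b;
- *inner separators* S_a, …, S_{b−1};
- *core*, core(I) = K_a ∩ K_b.

The core is the intersection of all cliques of I, so it lies in every inner separator. For a nonempty clique X, span(X) is the range of maximal cliques containing X.

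A range [a,b] is **free** if both boundary separators lie in its core, that is,

  S_{a−1} ⊆ K_b and S_b ⊆ K_a.

To **flip** a free range is to reverse the order of its cliques. Any vertex occurring both inside and outside the range lies in its core, so the result is a clique path. A flip of [a,b] leaves S_j unchanged for j ∉ [a,b−1]. It therefore does not change which ranges containing [a,b] are free.

Our certificates use the following greedy paths, which play the role of the semiblock paths of [16].

**Lemma 1.** Let Z be a vertex set, and let x, y ∉ Z be distinct vertices with fst(x) ≤ lst(y). Suppose S_j ⊄ Z whenever lst(x) ≤ j < fst(y). Then G − Z has an induced x–y path whose inner vertices belong to separators.

*Proof.* Put x₀ = x. While lst(x_i) < fst(y), let x_{i+1} be a vertex of S_{lst(x_i)} ∖ Z that ends last. Finally append y.

The values lst(x_i) strictly increase. By the choice of x_{i+1}, no later x_h lies in S_{lst(x_i)}, so no later x_h is adjacent to x_i. Only the last x_i is adjacent to y. ∎

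A path in G − K_h lies entirely to the left or entirely to the right of index h. In the first case it avoids N[q] for every q starting at h. In the second it avoids N[p] for every p ending at h. We use this without further mention.

### Splices

The graph is changed only by the following four *splices* and their mirror images. In each, a listed clique that is empty or no longer maximal is dropped. The result is a clique path of the new graph.

- **Join.** If lst(u) = j and fst(v) = j+1, insert S_j ∪ {u,v} between K_j and K_{j+1}. This adds the edge uv.
- **Split.** If fst(u) < lst(u) = j = fst(v) < lst(v), replace K_j by K_j∖{v}, K_j∖{u}. This deletes uv.
- **Add.** If S_j ⊆ C ⊆ K_j, insert C ∪ {w} after K_j. This adds a new vertex w with neighbourhood C.
- **Remove.** Delete a vertex u from all its cliques.

The first three replace O(1) consecutive cliques by O(1) others. Remove replaces at most deg(u)+1 consecutive cliques, because a neighbour of u ends at each index from fst(u) to lst(u)−1.

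## 3. Pushing a clique outwards

Let X be a nonempty clique and Ω a range containing span(X).

**Push(X, Ω).** Set I = span(X). Repeat the following, writing I = [a,b].

1. If some [a′,b] ⊆ Ω with a′ < a is free, take the least such a′. Flip I if X ⊄ K_b. Then set I = [a′,b].
2. Otherwise, if some [a,b′] ⊆ Ω with b′ > b is free, take the greatest such b′. Flip I if X ⊄ K_a. Then set I = [a,b′].
3. Otherwise return I.

A *step* is one execution of rule 1 or rule 2. By induction, the following hold throughout:

- span(X) ⊆ I, and X is contained in an end of I;
- either no step has been made and I = span(X), or I is free.

In the first step X lies in both ends of I and nothing is flipped. So only free ranges are flipped. Since a′ and b′ are extremal, the steps alternate between the two rules.

**Lemma 2.** Suppose Push(X, [1,β]) returns I = [a,b], where b < β and S_β ⊆ K_a. Then the resulting clique path has vertices p, q with lst(p) < a and b < fst(q) ≤ β such that:

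- (i) S_j ⊄ K_{fst(q)} for lst(p) ≤ j < b;
- (ii) S_j ⊄ K_{lst(p)} for a ≤ j < fst(q);
- (iii) S_j ⊄ K_b for lst(p) ≤ j < a−1, and S_j ⊄ K_a for b < j < fst(q).

*Proof.* Let f be the greatest index in [b,β] such that f = b or S_{a−1} ⊆ K_f. For b < j ≤ f, the range [a,j] is not free although S_{a−1} ⊆ K_j. Hence S_j ⊄ K_a. Since S_β ⊆ K_a, we get f < β. By maximality, S_{a−1} ⊄ K_{f+1}. In particular a > 1.

Let g be the least index in [1,a] such that g = a or S_b ⊆ K_g. For g ≤ i < a, the range [i,b] is not free, so S_{i−1} ⊄ K_b. Thus g > 1, and by minimality S_b ⊄ K_{g−1}.

Take p ending at g−1 and q starting at f+1. We have just proved (iii).

For (i), first let j < a−1. Then S_j ∩ K_{f+1} ⊆ K_b, so the claim follows from (iii). The case j = a−1 was shown above. An inner separator of I contains S_{a−1} if I is free, and contains X if I = span(X). Neither set is contained in K_{f+1}. This proves (i), and (ii) is symmetric. ∎

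## 4. Edge updates

### 4.1 Inserting a simplicial vertex

Let C be a clique. We want to add a vertex w with N(w) = C. If C = ∅, append the clique {w}. Otherwise proceed as follows.

1. If an inner separator of span(C) equals C, apply Add there.
2. Otherwise let I = [a,b] = Push(C, [1,k]). If S_b ⊆ C, flip I if necessary so that C ⊆ K_b, and apply Add. Proceed symmetrically if S_{a−1} ⊆ C.
3. Otherwise reject.

**Lemma 3.** On rejection, G + w has an AT {p,q,w}. Its paths use only p, q, w, vertices of C, and vertices of separators of G.

*Proof.* Since S_b ⊄ C, we have b < k. Lemma 2 applies with β = k and gives p and q. They are not in C, because span(C) ⊆ I.

We claim that S_j ⊄ C for lst(p) ≤ j < fst(q).

- For the boundary separators of I, this is the reason for rejection.
- For the inner separators, it follows from step 1 if Push made no step. Otherwise I is free, so they contain S_b.
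- For j < a−1 we have S_j ∩ C ⊆ K_b. Indeed, if I = span(C), then C ⊆ K_b. If I is free, then S_j ∩ C ⊆ S_{a−1} ⊆ K_b. Now (iii) gives S_j ⊄ C. The case j > b is symmetric.

By Lemma 1 there is a p–q path avoiding C, and hence avoiding N[w].

Choose c ∈ C with lst(c) ≤ b. By (i) and Lemma 1 there is a p–c path avoiding K_{fst(q)}. Followed by w, it avoids N[q]. Likewise, (ii) and a vertex c′ ∈ C with fst(c′) ≥ a give a w–q path avoiding N[p]. ∎

**Replacement.** Suppose u is simplicial and is still simplicial after the edge uv is inserted or deleted. Let C be its new neighbourhood. We try to insert w with N(w) = C *while u is still present*. On success, we remove u and rename w to u.

On rejection, the certificate of Lemma 3 does not use u. First, u lies neither in C nor in a separator. Second, u ∉ {p,q}: the neighbourhoods of u and w are nested, which is impossible for two members of an AT. So the certificate lies in G + w − u, which is the requested graph.

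### 4.2 Deleting an edge uv

Suppose u and v share two cliques K_j and K_{j+1}. Take x ending at j and y starting at j+1. Then u, x, v, y is a hole of G − uv, and we reject.

Otherwise u and v share exactly one clique K_j. If one of them is simplicial, use Replacement. If neither is, one of them ends at j and the other starts at j, and Split applies.

### 4.3 Inserting an edge uv

Assume s = lst(u) < t = fst(v). Put C = K_s ∩ K_t = N(u) ∩ N(v). All of S_s, …, S_{t−1} contain C.

**Step 1.** If none of these separators equals C, Lemma 1 gives an induced u–v path in G − C. It has at least two inner vertices, so it forms a hole with uv. Reject.

**Step 2.** If N(u) = C or N(v) = C, use Replacement. Otherwise choose u′ ∈ N(u)∖C and v′ ∈ N(v)∖C. Let β and β′ be the first and last indices in [s,t−1] whose separator equals C.

**Step 3.** Let I = [a,b] = Push({u}, [1,β]). If b = β, flip I if necessary so that u ∈ K_β. Then lst(u) = β. If b < β, reject.

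We justify this rejection. Call a vertex *early* if it ends at an index at most β. Since S_β = C, every vertex outside C that starts at an index at most β is early. So a path in G − C that begins at an early vertex contains only early vertices. Both v and v′ start after β, so they have no early neighbour in G.

The push has not changed S_b, …, S_{β−1}, and b ≥ s. Hence these separators properly contain C. In particular C ⊆ K_b.

*Case A: C ⊄ K_a.* Then I is not free, so I = span({u}) and a < b. Choose p ending at a, q starting at b+1, c ∈ C∖K_a and y ∈ S_b∖C. The vertices p, u, y, q are early. In G + uv:

- the path p, u, v, v′ avoids N[q];
- the path q, c, v, v′ avoids N[p];
- the path p, u, y, q avoids N[v′].

So {p,q,v′} is an AT.

*Case B: C ⊆ K_a.* Take p and q from Lemma 2. Both are early. By (i) and Lemma 1 there is a p–u path avoiding N[q]. By (ii) there is a q–u path avoiding N[p]. Extend both by v, v′.

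For lst(p) ≤ j < fst(q) we have S_j ⊄ C. For j < b this follows from (i), because C ⊆ K_{fst(q)}. For j ≥ b it was noted above. So G − C has a p–q path. It consists of early vertices and therefore avoids N[v′]. Again {p,q,v′} is an AT.

**Step 4.** Apply the mirror image of Step 3 to v and the range [β′+1,k], with u′ in place of v′. Unless we reject, we now have

  lst(u) = β, fst(v) = β′+1, S_β = S_{β′} = C.

**Step 5.** If β = β′, apply Join. So let β < β′.

Suppose [a,β′] is free for some a ≤ β. Then [a,β] is free too. Flip [a,β] and then [a,β′]. Now u ends at β′, and Join applies. Proceed symmetrically if [β+1,b] is free for some b > β′. If neither kind of range exists, reject.

To justify this rejection, note that C ≠ ∅, since otherwise [1,β′] would be free. Let span(C) = [γ,δ]. For γ ≤ a ≤ β, the range [a,β′] is not free although S_{β′} ⊆ K_a. Hence S_{a−1} ⊄ K_{β′}, and so S_{a−1} ⊄ C.

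It follows that γ > 1. By Lemma 1, a vertex p ending at γ−1 is joined to u by a path P in G − C, all of whose vertices are early. Symmetrically, a vertex q starting at δ+1 is joined to v by a path Q whose vertices all start after β′.

Let z start at β+1. Then z ∉ C, so lst(z) ≤ β′, and z is adjacent to all of C. Choose c ∈ C starting at γ and c′ ∈ C ending at δ. In G + uv:

- P, the edge uv and Q form a p–q path avoiding N[z];
- z, c′, u followed by P avoids N[q];
- z, c, v followed by Q avoids N[p].

So {p,z,q} is an AT.

Thus every edge update ends with either a clique path of the new graph or an obstruction. It uses at most two pushes, O(1) further flips, and at most two splices of constant size. Flips are kept after a rejection.

## 5. The number of steps

Call a range a **block** if each of its inner separators properly contains both of its boundary separators. Every one-element range is a block. Every block [a,b] is free: for a < b we have S_{a−1} ⊆ S_{b−1} ⊆ K_b, and symmetrically. Blocks are used only in the analysis, where we identify a range with its set of cliques.

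**Lemma 4.**

- (a) A block and a free range are disjoint or nested. In particular, the blocks form a laminar family.
- (b) Flipping a free range I preserves the family of blocks. It also preserves the set of ends of every block that does not properly contain I.

*Proof.* (a) Suppose the block [a,b] and the free range [x,y] satisfy a < x ≤ b < y. Freeness gives S_{x−1} ⊆ S_b. The block property gives S_b ⊊ S_{x−1}, a contradiction. The other overlap is symmetric.

(b) A block that is disjoint from I or contains I keeps its boundary separators and its collection of inner separators.

A block Y ⊊ I keeps its inner separators. It also keeps at least one boundary separator T that is inner to I. Its other boundary separator is either kept or replaced by a boundary separator of I, which is contained in T. So Y is still a block.

The flip can be undone by another flip, so no new blocks arise. The claim about ends follows from (a). ∎

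The *rank* of a block with m cliques is ⌊log₂ m⌋. There are O(log n) ranks. A *pin set for rank r* is a set of cliques that contains an end of every block of rank r. Let Φ_r be the least size of such a set, and define

  Φ = Σ_r Φ_r.

**Lemma 5.** A flip increases Φ by O(log n). Replacing at most t consecutive cliques by at most t others, so that the result is again a clique path, increases Φ by O((t+1) log n).

*Proof.* For a flip of I, add both ends of I to every pin set and use Lemma 4.

Now let a stretch A of the old path be replaced by A′. Enlarge both by the neighbouring clique on each side, where there is one. Every separator that is not inner to A′ is then unchanged. Keep the old pins that still exist, and add all of A′ to every pin set.

A new block disjoint from A′ was an old block with the same ends and rank. It remains to pin the new blocks that contain A′ and have neither end in it. They form a chain Y₁ ⊊ Y₂ ⊊ ⋯. Let Y_i° be the old range with the same ends as Y_i. It has the same boundary separators as Y_i, so it is free.

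We claim that Y_i° was a block for i ≥ 2. Some boundary separator T of Y₁ is inner to Y_i, so T properly contains both boundary separators of Y_i. Every inner separator of the free range Y₁° contains T. All other inner separators of Y_i° are inner separators of Y_i. This proves the claim.

The sizes |Y_i| are distinct, and |Y_i| − |Y_i°| = |A′| − |A| for every i. So in each rank at most t of the Y_i differ in rank from Y_i°. Add one pin for each of these and one for Y₁. The remaining Y_i keep their old pins. ∎

**Lemma 6.** A push with m steps changes Φ by at most O(log n) − m/4.

*Proof.* Let I₀ ⊊ I₁ ⊊ ⋯ ⊊ I_m be the successive ranges, and assume m ≥ 1. Each flip takes place inside all later ranges. So I₁, …, I_m are already free, and extremal as required by rules 1 and 2, in the path P before the push.

*Claim: for 1 ≤ i ≤ m−2, the path P has a block Y_i with I_i ⊆ Y_i ⊆ I_{i+2}.*

By symmetry, let I_i = [a,b], I_{i+1} = [a,b′] and I_{i+2} = [a′,b′]. Then I_i was produced by rule 1, so [a′,b] is not free. Since S_{a′−1} ⊆ core(I_{i+2}) ⊆ K_b, we get S_b ⊄ K_{a′}. But S_b ⊆ core(I_i). Hence core(I_{i+2}) ⊊ core(I_i).

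Cut I_{i+2} at all inner separators that equal its core. Each piece is a block, because its boundary separators are contained in that core and its inner separators properly contain it. No cut falls inside I_i, whose inner separators contain core(I_i). So one piece contains I_i, which proves the claim.

Consider Y₁, Y₅, Y₉, …. There are at least (m−2)/4 of these blocks. They are nested, and each contains neither end of the next, because I_{i+2} contains neither end of I_{i+4}.

Fix a rank r and a minimum pin set Π for that rank in P. Let Z₁ ⊊ ⋯ ⊊ Z_h be those of the selected blocks that have rank r. Form Π′ by deleting all pins in Z_h∖Z₁ (none if h = 0), and then adding the two ends of I_m in the final path. The pins of Z₂, …, Z_h are distinct and are all deleted. Therefore |Π′| ≤ |Π| − h + 3.

We check that Π′ is a pin set for the final path. Let Y be a block of rank r, pinned in P by z ∈ Π. By Lemma 4(a), one of three cases holds.

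- *Y does not contain I₁.* Every flipped range contains I₁, so z is still an end of Y. Suppose z ∈ Z_h∖Z₁. Then Y ⊆ Z_h, since Y ⊇ Z_h would give Y ⊇ I₁. Two disjoint blocks of rank r do not fit in a block of rank r, so Y meets Z₁. As z ∉ Z₁, we get Y ⊇ Z₁ ⊇ I₁, a contradiction. Hence z ∈ Π′.
- *I₁ ⊆ Y ⊆ I_m.* In the final path, some end of I_m contains X. That clique belongs to I₀ ⊆ Y, so it is an end of Y. It lies in Π′.
- *Y ⊋ I_m.* If z ∉ I_m, then z is still an end of Y and is not deleted. Otherwise Y shares an end position with I_m, both before and after the push, so an added clique pins it.

Summing |Π′| − |Π| ≤ 3 − h over all ranks proves the lemma. ∎

Since Φ ≥ 0 and initially Φ = 0, each edge update makes O(log n) amortized steps.

## 6. Implementation

### 6.1 The word

Each vertex has a *left letter* and a *right letter*, which are each other's *mates*. We store the word

  W = L₁ κ₁ R₁ L₂ κ₂ R₂ ⋯ L_k κ_k R_k.

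Here κ_i is a marker for K_i. The run L_i holds the left letters of the vertices starting at i, in non-increasing order of lst. The run R_i holds the right letters of the vertices ending at i, in non-increasing order of fst. Ties are arbitrary. The positions of the letters are themselves an interval model of G.

A *factor* is a contiguous part of W. A *gap* is a position between two symbols or at an end of W. The *depth* of a gap is the number of vertices with one letter on each side of it. *Valley j* is the gap between R_j and L_{j+1}; valleys 0 and k are the ends of W. The vertices covering valley j are exactly those of S_j.

A gap g of a factor U is *open in U* if no right letter of U after g has its mate before g. The two end gaps of U count as gaps of U, so the last one is always open.

We keep W in the leaves of a balanced binary tree supporting split and concatenation, with parent pointers and lazy reversal bits. A reversal also exchanges left and right letters. Mates point to each other. A node representing a factor U stores the following data, together with their mirror-image versions:

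- (a) the number of symbols of each kind, and the minimum depth in U relative to its first gap;
- (b) the right letter of U whose mate is leftmost, if U has a right letter;
- (c) the offset of the first open gap of U.

Using (a), positions are computed and compared in O(log n) time.

The data for U = U₁U₂ follow from those of U₁ and U₂ with O(1) comparisons. This is clear for (a) and (b). For (c), let g be the first open gap of U₁. If no right letter of U₂ has its mate before g, which (b) decides, then g is the answer. Otherwise that letter rules out g and all later gaps of U₁, and the answer is the first open gap of U₂.

So the data of any factor can be computed in O(log² n) time. By descending with (b), we can in the same time find the first or last right letter of a factor whose mate precedes a given position. The symmetric statement holds for left letters. Call these operations *searches*. To exclude e specified vertices from a search, cut the factor at their letters. This multiplies the time by O(e+1).

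**Changing the word.** We use three kinds of change:

- insert or delete a marker;
- insert or delete both letters of a vertex;
- reverse a *closed* factor, meaning one that contains the mates of all its letters.

The data at a node depend only on the relative order of its symbols and their mates. Each change touches O(log n) nodes. For every other node, this order is either unchanged or exactly mirrored; for reversals this uses closedness. We first restore the tree and the counts, and then recompute the touched nodes bottom-up. Each change takes O(log² n) time.

### 6.2 Queries

A *described set* has the form (K∖E⁻) ∪ E⁺. Here K is empty or is a maximal clique given by its marker, and E⁻, E⁺ are explicit lists of e *exceptions* in total. The set C used in Replacement is described with the two exceptions u and v.

**Lemma 7.** Each of the following takes O(log² n) time, multiplied by e+1 when a described set is involved.

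1. Find fst(x) and lst(x), or a vertex starting or ending at a given index. These take only O(log n) time.
2. Find the first and last separators of minimum size in a range of indices.
3. For a described clique or a separator, find members with greatest fst and least lst, and hence its span.
4. For Z described or Z = K_s ∩ K_t, find a member of S_j∖Z that ends last, or report that S_j ⊆ Z.
5. Find the next neighbour of a vertex u, optionally among those ending before a given index.
6. Given x ≤ b, find the least a ∈ [x,b] such that [a,b] is free; likewise for the mirror image.

*Proof.* Items 1 and 2 use (a). Items 3 and 5 are searches, with exceptions examined directly.

For item 4, consider S_j∖K_h. If h ≤ j, its members correspond to the left letters between κ_h and valley j whose mates follow that valley. If h > j, they correspond to the right letters between valley j and κ_h whose mates precede that valley. The member ending last is found by the mirror version of (b) in the first case, and by a search in the second. Exceptions are excluded and examined directly. When K = ∅, use all left letters before valley j. Finally,

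  S_j∖(K_s ∩ K_t) = (S_j∖K_s) ∪ (S_j∖K_t).

For item 6, first use item 3 to increase x, if necessary, to the least index with S_b ⊆ K_x. Let U be the factor from valley x−1 through κ_b. For a ∈ [x,b], valley a−1 is open in U exactly when S_{a−1} ⊆ K_b, that is, exactly when [a,b] is free. In particular, valley b−1 is open.

The first open gap of U is a valley. Indeed, an open gap preceded in U by a left letter or a marker is not the first one, and a gap followed in U by a right letter is not open. So (c) gives the answer. ∎

These queries implement every test and choice in Sections 3 and 4. To test whether one of several consecutive separators containing C equals C, apply item 4 to a smallest one. The indices f and g of Lemma 2 come from the spans of S_{a−1} and S_b. A path from Lemma 1 is described by the triple (x,y,Z), and item 4 produces each successive vertex.

### 6.3 Flips and splices

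Let [a,b] be free. Consider a vertex that has a letter in L_a κ_a ⋯ κ_b R_b and also occurs in a clique outside [a,b]. It lies in the core. Since the runs are sorted, the letters of such vertices form a prefix of L_a and a suffix of R_b. What lies between them is a closed factor. Reversing it performs the flip and keeps all runs sorted. Thus a flip, and a step of Push, take O(log² n) time.

For a splice we name a set E of *exceptional* vertices. We delete their letters, update the markers, and reinsert the letters of the surviving vertices by binary search in the appropriate runs. Nonmaximal cliques are recognized by having no vertex that starts there or no vertex that ends there.

This takes O((|E|+1) log² n) time, provided that the other letters need not move. No splice changes the order between a left and a right letter of nonexceptional vertices. So it suffices to check letters of the same kind.

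**Join, Split and general Remove.** Take E = {u,v} for Join and Split, and E = N[u] for Remove. Nonexceptional vertices compare by fst and by lst exactly as before.

**Add, with C described using K.** Let E consist of w and the exceptions of C. The run R_j must be divided into its nonmembers of C, followed by its members. A nonexceptional vertex lies in C exactly when it lies in K. The members of K in the sorted run R_j form a possibly empty suffix, so the division needs no reordering. Two nonexceptional vertices with the same span are both in C or both outside it. Hence no tie in a left run is broken.

**Remove within Replacement.** Take E = {u,v,w}, and let K_j be the only clique of u. The only difficulty arises when κ_j disappears and two runs are concatenated. By symmetry, suppose they are R_{j−1} and R_j.

Let y and c be nonexceptional vertices ending at j−1 and j respectively. Then c is adjacent to u and y is not. Hence c is adjacent to w and y is not. The only clique K_i of w contains c and differs from K_j, so i < j. Therefore fst(y) > i ≥ fst(c), and the concatenation is already sorted. This is why Replacement inserts w before removing u.

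### 6.4 Running times

An edge update with m push steps takes O((m+1) log² n) time. Use a sufficiently large constant times Φ log² n as the potential. Lemmas 5 and 6 then give O(log³ n) amortized time.

In the same way, deleting a vertex of degree d takes O((d+1) log³ n) amortized time. So does inserting a simplicial vertex with d listed neighbours, where we take K = ∅.

This proves the Theorem except for general vertex insertion.

## 7. Vertex insertion

Let H be G together with a new vertex w whose neighbourhood is N, where |N| = d ≥ 1.

A *schedule* is an ordering x₁, …, x_d of N and an index h ≥ 0 such that {x₁, …, x_h} is a clique. It is *good* if, for every i ≥ h, adding to G a vertex with neighbourhood {x₁, …, x_i} gives an interval graph.

**Lemma 8.** In O(d log² n) time we can either conclude that H is not an interval graph, or compute a schedule that is good whenever H is an interval graph.

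Given the schedule, insert w as a simplicial vertex adjacent to x₁, …, x_h. Then insert the remaining edges in order. If all operations succeed, we have H. If one is rejected, the schedule is not good, so H is not an interval graph. In that case delete w, if it was inserted, and reject. The amortized cost is O(d log³ n). So Lemma 8 completes the proof of the Theorem.

*Proof of Lemma 8.* For a component D of G − N, let A(D) be the set of vertices of N with a neighbour in D. Let B(D) ⊆ A(D) be those adjacent to all of D. Write D ≼ D′ if A(D) ⊆ B(D′). This relation is transitive.

In any model of H, the *hull* of D (the union of its intervals) lies on one side of the interval of w. Every vertex of A(D) reaches from this hull to w. Consequently:

(∗) A(D) is a clique. If D and D′ lie on the same side of w and D is farther out, then D ≼ D′.

**Choosing three components.** Sort the components as D₁, D₂, … by non-increasing |A(D)| + |B(D)|. If two components are comparable, then the later one is ≼ the earlier one. This also holds for ties, because comparability and equal sums force all four sets to be equal.

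Let j be the least index with D_j ⋠ D_{j−1}, and let i < j be the least index with D_j ⋠ D_i. Then D_j is incomparable with both D_i and D_{j−1}. Select D₁, D_i and D_j, where possibly i = 1. If j does not exist, select only D₁. If there are no components, select none.

Form H* from H[N ∪ {w}] by adding two vertices for each selected D:

- a_D, adjacent to A(D);
- b_D, adjacent to B(D) ∪ {a_D}.

If H is an interval graph, so is H*. In a model of H, represent a_D by the hull of D. If D lies to the left of w, represent b_D by the leftmost right endpoint of an interval of D. An interval of N contains this point exactly when it belongs to B(D). Components on the right are symmetric.

Build a separate instance of our data structure for H[N ∪ {w}], using the current intervals of N and a long interval for w. Add the at most six new vertices by simplicial insertions. If some selected A(D) is not a clique, or an insertion is rejected, then H is not an interval graph.

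Otherwise the letter positions give a model M* of H* with distinct endpoints. Let J be the interval of w. Order N by left endpoint, and let h count the intervals of N that contain the left end of J. This is our schedule.

**The schedule is good.** Suppose H has a model M. We construct a model of H in which w has the interval J and the intervals of N have the same intersections with J as in M*. Truncating J at its left end and at the successive left endpoints then proves that the schedule is good.

Say that a selected component D has the *side* on which {a_D, b_D} lies in M*. If j does not exist, all components form a chain, and we assign them to the side of D₁. Otherwise D_i and D_j have opposite sides, by (∗) applied to H*. Assign:

- D₁, …, D_{i−1} to the side of D₁;
- D_i, …, D_{j−1} to the side of D_i;
- D_j to its own side;
- each later component to the side of D_j if it lies on the same side as D_j in M, and otherwise to the side of D_i.

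In M, the components D_{j−1} and D_j lie on opposite sides. By (∗) and the choice of i and j, both of the following lists are therefore descending chains:

- D₁, …, D_{j−1}, followed by the later components lying with D_{j−1} in M;
- D₁, …, D_{i−1}, D_j, followed by the later components lying with D_j in M.

The components assigned to either side form a subsequence of one of these chains. The first of them is a selected component D having that side. So in M* all of A(D) contains the corresponding end of J.

Clip the intervals of N in M* to J. This preserves their adjacencies, by the Helly property. On each side of J, place the assigned components in disjoint regions, in chain order from the inside outwards.

For each component D, copy the part of M over its hull, mirrored if necessary. The pieces of the vertices of A(D) reach the inner end of this copy. Extend them inwards to J. These vertices belong to B(D′) for every component D′ placed farther in, and they all contain the relevant end of J. Hence the extensions create no false adjacency. The result is the required model of H.

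**Time.** There may be many components, but only O(d) need to be examined.

The 2d letters of N cut W into at most 2d+1 *stretches*. Call a gap *bare* if no vertex outside N covers it. Within a stretch, the number c of covering vertices of N is constant. The bare gaps there are those of depth c, the least possible depth. So the first and last bare gaps of each stretch are found in O(log n) time.

Each component occupies the factor between two consecutive bare gaps. All components between the first and last bare gaps of one stretch have A(D) = B(D) equal to the set of vertices of N covering that stretch. Keep one of them. We may regard the others as following it immediately in the sorted order, where they are never selected.

Every other component extends from the last bare gap of some stretch to the next bare gap. There are O(d) such components.

In O(d log n) total time we find, for each retained component, its hull, its first right letter and its last left letter. The set A(D) consists of the vertices of N meeting the hull. The set B(D) consists of those starting before the first right letter and ending after the last left letter.

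View each vertex of N as the point given by the positions of its two letters. Then A(D) and B(D) are the point sets of quadrants. A static two-dimensional range tree, built in O(d log n) time, returns |A(D)|, |B(D)| and |A(D) ∩ B(D′)| in O(log² n) time each. Sorting the components and finding j and i take O(d) such queries. The queries fall into three batches (the sizes, the tests for j, and the tests for i). They can therefore instead be answered by three plane sweeps with a counting tree, in O(d) space.

Finally, the auxiliary instance has O(d) vertices and is built by sorting in O(d log n) time. Each of its at most six insertions makes O(d) push steps. The total time is O(d log² n). ∎

## 8. Remarks

**The edge bound is optimal up to a factor O(log² n).** Pătraşcu and Demaine [13] prove an Ω(log n) amortized cell-probe lower bound, with Θ(log n)-bit words, for dynamic connectivity in disjoint unions of paths. As in [5], this transfers to recognition.

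To test whether u and v are connected, first check directly whether their distance is at most two. If it is not, try the at most four ways of keeping only one edge at u and one at v. In each, attempt to insert uv, and then undo the changes. Some attempt is rejected exactly when u and v are connected.

**What is not claimed.** Our update bounds are amortized, whereas Crespelle's O(n) bound is worst-case and his structure also maintains the PQ-tree explicitly. For vertex insertions alone, Hsu's algorithm remains faster. Rejected vertex insertions are decided correctly, but in general we give no obstruction for them. Worst-case polylogarithmic updates, and certificates for all vertex insertions, remain open.
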